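\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Smooth rigidity for generic expanding maps in every regularity}
\author{Claude}
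\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $r>1$, an open and dense set of $C^r$ expanding maps is classified up to $C^r$ conjugacy by Jacobians at periodic points. The statement fails for $r=1$, and the known loss of one derivative cannot be avoided in the class of all very non-algebraic maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $d$. A $C^1$ map $f\colon M\to M$ is \emph{expanding} if there are a Riemannian metric and a number $\Lambda>1$ such that
$$
\|Df\,v\|\ge\Lambda\|v\|,\qquad v\in TM .
$$
The topological theory of these maps is complete: by the work of Shub, Franks and Gromov, each of them is conjugate to an affine map of an infranilmanifold~\cite{Sh,Gr}.

The smooth theory starts from expanding maps $f_i\colon M_i\to M_i$, $i=1,2$, and a homeomorphism $h$ with $h\circ f_1=f_2\circ h$, and asks when $h$ is a diffeomorphism. Write $Jf=|\det Df|$. A necessary condition is that the maps have the same \emph{Jacobian data}, that is,
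$$
Jf_1^n(x)=Jf_2^n(h(x))\qquad\text{whenever }f_1^n(x)=x .
$$
Gogolev and Rodriguez Hertz~\cite{GRH1} discovered that this condition is generically sufficient. If the maps are $C^r$ with $r\ge2$, and $f_1$ lies in a certain open and dense set, then $h$ is a $C^{r-1}$ diffeomorphism.

We remove both the restriction $r\ge 2$ and the loss of a derivative. \emph{For every $r>1$ there is an open and dense set $\cU^r$ of $C^r$ expanding maps such that, if $f_1\in\cU^r$ and $f_2$ is a conjugate $C^r$ expanding map with the same Jacobian data, then the conjugacy is a $C^r$ diffeomorphism.} We also show that this is false for $r=1$ in dimension $d\ge2$, and that on the set used in~\cite{GRH1} the exponent $r-1$ cannot be improved.

On the circle no genericity is needed and no derivative is lost, by the theorem of Shub and Sullivan~\cite{SS}. In higher dimensions de la Llave's example~\cite{dlL} shows that some hypothesis is necessary. His bootstrap argument recovers the lost derivative only when $r$ exceeds a threshold given by ratios of Lyapunov exponents; see~\cite[Section~2]{GRH1}. For Anosov diffeomorphisms there are recent rigidity theorems for toral automorphisms~\cite{KS,W} and near them~\cite{GRH2,MRP}. There are also bootstrap theorems when one map is linear~\cite{KSW} or the expansion rates are pinched~\cite{GRH2,GRH3}. As far as we know, in dimension $d\ge2$ nothing was known for generic expanding maps below class $C^2$.

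We follow~\cite{GRH1} in studying \emph{matching functions}, that is, pairs of functions which correspond under $h$. When $r<2$ the Jacobian provides only H\"older matching functions, so the implicit function theorem is of no use. We exploit their roughness instead. A percolation argument shows that, on an open and dense set, they cannot all be nearly constant along a path. This makes $h^{-1}$ H\"older with every exponent less than one. Then $h$ must preserve the fast foliation of a periodic point, and this foliation supplies new matching functions which are as smooth as the maps themselves.

The statements are collected in Section~2. Section~3 treats inverse branches and fast foliations. The two halves of the main argument occupy Sections~4 and~5, and Section~6 combines them. Section~7 contains the examples which show that the results are sharp.

\section{The results}

For non-integer $r$, the class $C^r$ is the full H\"older class, with the topology of the H\"older norm. We write $[\,\cdot\,]_\alpha$ for the $\alpha$-H\"older seminorm and $\cE^r(M)$ for the space of $C^r$ expanding maps of $M$. The letter $h$ denotes a topological conjugacy from $f_1$ to $f_2$.

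\begin{theorem}\label{main}
Let $1<r\le\infty$. There is an open and dense set $\cU^r\subset\cE^r(M_1)$ with the following property. If $f_1\in\cU^r$ and $f_2\in\cE^r(M_2)$ are conjugate via $h$ and have the same Jacobian data, then $h$ is a $C^r$ diffeomorphism. For $r\ge2$ the set $\cU^r$ is also open in the $C^1$ topology.
\end{theorem}

\begin{corollary}\label{corac}
Let $f_1\in\cU^r$ and $f_2\in\cE^r(M_2)$. If $h$ is absolutely continuous, then it is a $C^r$ diffeomorphism.
\end{corollary}

We now describe the main condition which defines $\cU^r$. Let $\pi\colon\tilde M\to M$ be the universal cover and $\Gamma$ its deck group. Given $p=f^m(p)$ and a lift $\tilde p$, let $g\colon\tilde M\to\tilde M$ be the inverse of the lift of $f^m$ which fixes $\tilde p$. This is a contraction. We call $p$ \emph{pinching} if $D_{\tilde p}g$ has a simple eigenvalue $\mu$ whose modulus is larger than that of all other eigenvalues. In this case Lemma~\ref{slow} gives a $C^r$ submersion $\psi\colon\tilde M\to\R$ with $\psi\circ g=\mu\psi$. Its level sets form the fast foliation of $p$. We call $f$ \emph{twisting} if, for some pinching point,
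$$
\text{the covectors }\ d_{\tilde p}(\psi\circ\gamma),\ \gamma\in\Gamma,\ \text{ span }\ T^*_{\tilde p}\tilde M .
$$
The terms are borrowed from the theory of linear cocycles~\cite{AV,BV}. Twisting maps form a $C^1$-open and $C^r$-dense set (Lemma~\ref{twist}). We call a map \emph{almost Lipschitz} if it is H\"older with every exponent less than one.

\begin{theorem}\label{boot}
Let $1<r\le\infty$ and $f_i\in\cE^r(M_i)$, and let $f_1$ be twisting. The following are equivalent:
\begin{enumerate}
\item $h$ is a $C^r$ diffeomorphism;
\item $h$ and $h^{-1}$ are almost Lipschitz;
\item $h^{-1}$ is almost Lipschitz, and the maps have the same Jacobian data.
\end{enumerate}
\end{theorem}

Our method also applies to general potentials. As in~\cite{GRH1}, write $(f_1,\phi_1)\sim(f_2,\phi_2)$ if $\phi_1-\phi_2\circ h=u-u\circ f_1$ for a continuous function $u$. The fibration theorem~\cite[Theorem~2.1]{GRH1} needs potentials of class at least $C^1$, and gives a quotient conjugacy which is only as smooth as the potentials. Generically neither limitation is present.

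\begin{theorem}\label{pot}
Let $1<r\le\infty$, $s>0$ and $f_i\in\cE^r(M_i)$. There are open and dense sets $\cR_i\subset C^s(M_i)$, depending only on $f_i$ and $s$, with the following property. If $\phi_1\in\cR_1$, $\phi_2\in C^s(M_2)$ and $(f_1,\phi_1)\sim(f_2,\phi_2)$, then $h^{-1}$ is almost Lipschitz. If also $\phi_2\in\cR_2$ and $f_1$ is twisting, then $h$ is a $C^r$ diffeomorphism.
\end{theorem}

We turn to sharpness. In~\cite{GRH1} a map $f$ is called \emph{very non-algebraic} if for all $\lambda\in\Z$ and $1\le j\le d$ there is a point $x=f^n(x)$ such that $\lambda^n$ is not an eigenvalue of $\bigwedge^jD_xf^n$. The rigidity theorem of that paper reads as follows.

\begin{theorem}[{\cite[Sections 1 and 2]{GRH1}}]\label{grh}
For $2\le r\le\infty$, very non-algebraic maps are $C^1$-open and $C^r$-dense in $\cE^r(M_1)$. If $f_1$ is such a map and $f_2\in\cE^r(M_2)$ has the same Jacobian data, then $h$ is a $C^{r-1}$ diffeomorphism.
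\end{theorem}

For $r\ge2$ our set $\cU^r$ consists of the maps which are both twisting and very non-algebraic. Passing to a smaller set is unavoidable.

\begin{theorem}\label{loss}
Let $2\le r<\infty$ and $0<\eps<1$. There exist a very non-algebraic map $f_1\in\cE^\infty(\T^3)$ and a map $f_2\in\cE^r(\T^3)$ which are $C^1$ conjugate, and so have the same Jacobian data, but are not $C^{r-1+\eps}$ conjugate.
\end{theorem}

Below class $C^2$, on the other hand, many smooth maps are not rigid at all.

\begin{theorem}\label{flex}
Let $d\ge2$ and $0<\alpha<1$. Suppose that $f\in\cE^\infty(M)$ satisfies $\Lambda\|v\|\le\|Df\,v\|\le K\|v\|$ with $K^\alpha<\Lambda$. Then some $f'\in\cE^{1+\alpha}(M)$ is conjugate to $f$ with the same Jacobian data, but is not $C^1$ conjugate to $f$.
\end{theorem}

\begin{remark}
Smooth maps are $C^1$-dense, and each of them satisfies this hypothesis for small $\alpha$. So for $d\ge2$ no non-empty open subset of $\cE^1(M)$ has the property in Theorem~\ref{main}. For any given $\alpha<1$ the hypothesis holds $C^1$-near the doubling map of $\T^d$. So for $1<r<2$ and $d\ge2$ the set $\cU^r\subset\cE^r(\T^d)$ cannot be chosen $C^1$-open. Thus both ranges of $r$ in Theorem~\ref{main} are optimal. We do not attempt to describe all rigid maps outside $\cU^r$.
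\end{remark}

\section{Inverse branches and twisting}

We use the following classical facts about $f\in\cE^r(M)$, $r>1$; see~\cite{Sh,VO}. The map has a fixed point, and conjugacies are bi-H\"older. There is a unique absolutely continuous invariant probability measure. It has a positive continuous density and is the unique equilibrium state of $-\log Jf$, a potential of zero pressure. By the Livshits theorem, equality of Jacobian data means that $(f_1,\log Jf_1)\sim(f_2,\log Jf_2)$. This holds if and only if $h$ matches the two absolutely continuous measures.

\begin{remark}\label{spreadreg}
If $U\subset M_1$ is open and non-empty, then $f_1^n(U)=M_1$ for some $n$. So near any point $h=f_2^n\circ h\circ f_1^{-n}$, for a branch of $f_1^{-n}$ with values in $U$. Hence if $h$ is a $C^t$ diffeomorphism on $U$, $1\le t\le r$, or if $h^{-1}$ is almost Lipschitz on $h(U)$, then the same holds globally.
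\end{remark}

Let $p=f^m(p)$, $\tilde p$ and $g$ be as in Section~2. For $\gamma\in\Gamma$ and $n=km-i\ge0$ with $0\le i<m$, put
$$
G_{\gamma,n}=f^i\circ\pi\circ g^k\circ\gamma\colon\tilde M\to M .
$$
Then $G_{\gamma,0}=\pi$, $f\circ G_{\gamma,n+1}=G_{\gamma,n}$ and $\|DG_{\gamma,n}\|\le\Lambda^{-n}$. Thus $G_{\gamma,n}(x)$ is a backward orbit which converges to the orbit of $p$. For a map near $f$ we use the nearby contraction $g$. The maps $G_{\gamma,n}$ then change by a small amount, uniformly in $x$ and $n$. For a conjugate pair we lift $h$ to $\tilde h$ and take $\tilde p_2=\tilde h(\tilde p_1)$, so that $\tilde h\circ g_1=g_2\circ\tilde h$. We write $\gamma'=\tilde h\circ\gamma\circ\tilde h^{-1}$ for the deck transformation corresponding to $\gamma$.

\begin{lemma}\label{isolated}
For every $P\ge1$ there are $\gamma_0=id,\gamma_1,\dots,\gamma_P\in\Gamma$ and $n_0\ge1$ such that, for $1\le j\le P$, the point $q_j=G_{\gamma_j,n_0}(\tilde p)$ lies outside the closure of
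$$
\{G_{\gamma_i,n}(\tilde p):\ 0\le i\le P,\ n\ge0,\ (i,n)\ne(j,n_0)\}.
$$
\end{lemma}

\begin{proof}
Pick $q\in f^{-1}(p)$ off the orbit of $p$. Take a multiple $n_0$ of $m$ such that $q$ has $P$ distinct preimages $q_j$ under $f^{n_0-1}$. Each of them equals $G_{\gamma_j,n_0}(\tilde p)$ for some $\gamma_j$. For $j\ge1$ the point $G_{\gamma_j,n}(\tilde p)$ needs exactly $n$ iterates to reach the orbit of $p$. So $q_j$ occurs only once in the list, and the list accumulates only on the orbit of $p$.
\end{proof}

In the next lemma either $p$ is pinching and $\K=\R$, or the eigenvalues of $D_{\tilde p}g$ of largest modulus are a simple non-real pair $\mu,\bar\mu$ and $\K=\C$. Choose a chart at $\tilde p$ with values in $\K\oplus E'$ in which $D_0g=\mu\oplus A'$. Let $\ell$ be the projection to $\K$ and $\iota$ the inclusion of $\K$. The function $\psi$ below is a principal Koopman eigenfunction, for which there is a general theory~\cite{KR}. We include the short proof in our case.

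\begin{lemma}\label{slow}
The limit $\psi=\lim\mu^{-n}\ell\circ g^n$ exists in $C^1_{loc}$. It is a $C^r$ submersion of $\tilde M$ onto $\K$ with $\psi\circ g=\mu\psi$ and $d_{\tilde p}\psi=\ell$. Moreover:
\begin{enumerate}
\item[(a)] $|\mu|^{-n}\|D_xg^n-\iota\circ\mu^nd_x\psi\|\to0$ locally uniformly in $x$;
\item[(b)] there is $\nu'<|\mu|$ such that $d(g^nx,g^nx')=O((\nu')^n)$ if $\psi(x)=\psi(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r$ is finite. Put $\sigma=\min(1,r-1)$ and choose a norm with $\|A'\|<\|D_0g\|=|\mu|$. On a small ball $B$ we have $\|Dg\|\le\nu_0<\nu$, where $\nu^{1+\sigma}<|\mu|$.

The maps $\nu^{-n}g^n\colon B\to B$ are bounded in $C^r$. Indeed, by the chain rule and induction on the order, each higher derivative of $g^n$, and also the top H\"older seminorm, has size $a_n$ with $a_{n+1}\le\nu_0a_n+C\nu^n$.

The function $R=\ell\circ g-\mu\ell$ vanishes at $0$ together with its differential. So $x\mapsto R(\nu^nx)$ has $C^r$ norm $O(\nu^{n(1+\sigma)})$ on $B$, and therefore so does $R\circ g^n$. Hence
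$$
\psi=\ell+\sum_{n\ge0}\mu^{-n-1}R\circ g^n
$$
converges in $C^r(B)$, and $d_0\psi=\ell$. The relation $\psi\circ g=\mu\psi$ extends $\psi$ to a surjective submersion on $\tilde M$.

Near $0$ use the coordinates $(t,w)$, where $t=\psi$ and $w$ is the projection to $E'$. Then $g(t,w)=(\mu t,\hat g(t,w))$ with $\|\partial_w\hat g\|\le\nu'<|\mu|$ and $\partial_t\hat g(0)=0$. This gives (b). It also gives
$$
\|d(w\circ g^{n+1})\|\le\nu'\|d(w\circ g^n)\|+o(|\mu|^n),
$$
and (a) follows.
\end{proof}

\begin{lemma}\label{twist}
For $1<r\le\infty$, twisting maps are $C^1$-open and $C^r$-dense in $\cE^r(M)$.
\end{lemma}

\begin{proof}
Pinching points persist under $C^1$-small perturbations. Fix a thin open cone about the $\mu$-eigenline over a small ball about $\tilde p$. It is invariant under $Dg$ for all $C^1$-close maps. For all these maps $\ker d_x\psi$ consists of the vectors whose iterates never enter the cone, by Lemma~\ref{slow}. Entering the cone is an open condition. So the hyperplane $\ker d_x\psi$ depends continuously on $x$ and on $f$ in the $C^1$ topology, which proves openness.

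For density we replace $f$ near a point $q$ by $k\circ f$, where $k$ is a smooth diffeomorphism which is close to the identity, fixes $f(q)$ and is supported near $f(q)$. This perturbation is $C^r$-small and changes $D_qf$ in any prescribed small way. Suppose that $q$ is the point $q_j$ of Lemma~\ref{isolated}. We have
$$
d_{\tilde p}(\psi\circ\gamma)=\lim_{n\to\infty}\mu^{-n}\ell\circ D_{\tilde p}G_{\gamma,nm}.
$$
So the perturbation composes $d_{\tilde p}(\psi\circ\gamma_j)$ on the right with an arbitrary linear map near the identity, and does not change $d_{\tilde p}(\psi\circ\gamma_i)$ for $i\ne j$. If $p$ is pinching, take $P=d$. The $d$ non-zero covectors can be moved independently, so they can be made a basis.

It remains to create a pinching point. After a perturbation at a fixed point $p$, either $p$ is pinching, or we are in the case $\K=\C$ and $\mu/|\mu|$ is not a root of unity. In the second case take $P=1$ and $\gamma=\gamma_1$, and write
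$$
d_{\tilde p}(\psi\circ\gamma)(\iota z)=b_1z+b_2\bar z,\qquad z\in\C .
$$
Since $d_{\tilde p}(\psi\circ\gamma)$ is onto, a perturbation at $q_1$ achieves $b_1b_2\ne0$. The contraction $g^n\circ\gamma$ is the inverse of a lift of $f^n$, and its fixed point $p_n$ tends to $\tilde p$. Let $n\to\infty$ along a sequence with $(\mu/|\mu|)^n\to\zeta=|b_1|/b_1$. By Lemma~\ref{slow}(a),
$$
|\mu|^{-n}D_{p_n}(g^n\circ\gamma)\to\iota\circ\zeta\, d_{\tilde p}(\psi\circ\gamma).
$$
The limit has the eigenvalues $|b_1|\pm|b_2|$, and its other eigenvalues are zero. Hence $\pi(p_n)$ is pinching for large $n$ in the sequence.
\end{proof}

\section{Proof of the Main Theorem: recovering all derivatives}

In this section we prove Theorem~\ref{boot}. For $p=f^m(p)$ let $\lambda_1(p)\le\dots\le\lambda_d(p)$ be the logarithms of the moduli of the eigenvalues of $D_pf^m$.

\begin{lemma}\label{exps}
If $h^{-1}$ is almost Lipschitz, then $\lambda_j(p_1)\ge\lambda_j(p_2)$ for all $j$ and all corresponding periodic points $p_1$ and $p_2=h(p_1)$.
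\end{lemma}

\begin{proof}
Let $\lambda>0$ differ from all the $\lambda_j(p_i)$ and put
$$
W_i=\Big\{x\in\tilde M_i:\ \limsup_{n\to\infty}\tfrac1n\log d(g_i^nx,\tilde p_i)<-\lambda\Big\}.
$$
By the strong stable manifold theorem~\cite{HPS}, near $\tilde p_i$ this is a submanifold of dimension $\#\{j:\lambda_j(p_i)>\lambda\}$. The hypothesis gives $\tilde h^{-1}(W_2)\subset W_1$. By invariance of domain $\dim W_2\le\dim W_1$. Now let $\lambda$ vary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boot}]
Clearly (1) implies (2). Lemma~\ref{exps}, applied to $h$ and to $h^{-1}$, shows that (2) implies (3). Assume (3), and let $p_1$ be a pinching point at which $f_1$ is twisting.

\emph{Step 1: the fast foliations match.} The Jacobians agree, so $\sum_j\lambda_j(p_1)=\sum_j\lambda_j(p_2)$. Hence all inequalities in Lemma~\ref{exps} are equalities. Therefore $p_2$ is pinching and $|\mu_1|=|\mu_2|$. Let $\psi_1,\psi_2$ be given by Lemma~\ref{slow}.

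Suppose that $\psi_2(\tilde hx)=\psi_2(\tilde hx')$. By Lemma~\ref{slow}(b) for $g_2$, for every $\theta<1$ we have
$$
|\psi_1(x)-\psi_1(x')|\le C|\mu_1|^{-n}d(g_1^nx,g_1^nx')\le C_\theta|\mu_1|^{-n}(\nu')^{\theta n}.
$$
This tends to zero if $\theta$ is close to $1$. Since $\psi_2$ is an open surjection, there is a continuous function $\tau\colon\R\to\R$ with
\begin{equation}\label{tau}
\psi_1\circ\tilde h^{-1}=\tau\circ\psi_2,\qquad\tau(\mu_2t)=\mu_1\tau(t).
\end{equation}

\emph{Step 2: $h$ is $C^1$.} Choose $\gamma_1,\dots,\gamma_d$ such that $\Psi_1=(\psi_1\circ\gamma_j)_{j}$ is a $C^r$ chart on a neighborhood $V$ of $\tilde p_1$. Put $\Psi_2=(\psi_2\circ\gamma_j')_j$. By~\eqref{tau},
\begin{equation}\label{web}
\Psi_1\circ\tilde h^{-1}=\Theta\circ\Psi_2,\qquad\Theta(t_1,\dots,t_d)=(\tau(t_1),\dots,\tau(t_d)).
\end{equation}
Thus $\Psi_2$ is injective on $\tilde h(V)$, and so has open image. By Sard's theorem it has a regular point in $\tilde h(V)$. Near this point $\Psi_2$ is a chart, and $\Theta$ represents $\tilde h^{-1}$ on an open box $Q$.

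The conjugacy matches two measures with positive continuous densities. So there is a positive continuous function $\varrho$ on $Q$ such that
$$
\prod_{j=1}^d|\tau(I_j)|=\int_{I_1\times\dots\times I_d}\varrho
$$
for every box $I_1\times\dots\times I_d\subset Q$. On each side of $Q$ the function $\tau$ is injective, hence monotone. Fixing all the intervals but one, we see that $\tau$ is $C^1$ with non-zero derivative on each side of $Q$. Hence $h$ is a $C^1$ diffeomorphism on an open set, and by Remark~\ref{spreadreg} everywhere.

\emph{Step 3: $h$ is $C^r$.} Now~\eqref{tau} shows that $\tau$ is $C^1$ on $\R$, with $\tau(0)=0$ and $c=\tau'(0)\ne0$. Hence $\mu_1=\mu_2$ and
$$
\tau(t)=\lim_{n\to\infty}\mu_1^{-n}\tau(\mu_1^nt)=ct .
$$
By~\eqref{web}, $\Psi_2=c^{-1}\Psi_1\circ\tilde h^{-1}$ has invertible differential at $\tilde p_2$, so it is a $C^r$ chart there. Thus $\tilde h=\Psi_2^{-1}\circ(c^{-1}\Psi_1)$ is a $C^r$ diffeomorphism near $\tilde p_1$. Remark~\ref{spreadreg} completes the proof.
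\end{proof}

\begin{remark}
Step~2 is modeled on the topological rigidity of webs~\cite{DJ}. The invariant measure takes the place of a $(d+1)$-st foliation.
\end{remark}

\section{Proof of the Main Theorem: rough matching functions}

\subsection{Roughness}
In this section $p$ is a fixed point. For $\phi\in C^\alpha(M)$, $0<\alpha\le1$, and $\gamma\in\Gamma$ define a function on $\tilde M$ by
$$
\Phi_\gamma=\sum_{n\ge1}\big(\phi\circ G_{\gamma,n}-\phi\circ G_{id,n}\big).
$$
The series converges locally uniformly and $[\Phi_\gamma]_\alpha\le C[\phi]_\alpha$. These functions are analogues of the periodic cycle functionals of~\cite{KK}, which serve as matching functions in~\cite{GRH2}.

We call $(f,\phi)$ \emph{$\alpha$-rough} if there are a fixed point, a map $\Phi=(\Phi_{\gamma_1},\dots,\Phi_{\gamma_P})$ and a non-empty open set $V\subset\tilde M$ with the following property. For each $\beta>\alpha$ there is $c>0$ such that every path $\omega$ in $V$, with endpoints $x$ and $x'$, satisfies
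$$
\operatorname{diam}\Phi(\omega)\ge c\,d(x,x')^\beta .
$$
It is important that we ask for a lower bound along a path, and not at its two endpoints. This weaker property can be made stable under perturbation.

\begin{lemma}\label{match}
If $(f_1,\phi_1)$ is $\alpha$-rough, $\phi_2\in C^\alpha(M_2)$ and $(f_1,\phi_1)\sim(f_2,\phi_2)$, then $h^{-1}$ is almost Lipschitz.
\end{lemma}

\begin{proof}
The sum of $u-u\circ f_1$ over the points $G_{\gamma,n}(x)$, $n\ge1$, equals $u(p_1)-u(\pi x)$, which does not depend on $\gamma$. Hence $\Phi^1_\gamma=\Phi^2_{\gamma'}\circ\tilde h$, where the superscript refers to $(f_i,\phi_i)$. Let $y,y'$ lie in a small convex ball inside $\tilde h(V)$, and let $[y,y']$ be the segment joining them. Applying roughness to the path $\tilde h^{-1}[y,y']$ gives
$$
c\,d(\tilde h^{-1}y,\tilde h^{-1}y')^\beta\le\operatorname{diam}\Phi^2([y,y'])\le C\,d(y,y')^\alpha .
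$$
Let $\beta$ approach $\alpha$ and use Remark~\ref{spreadreg}.
\end{proof}

\subsection{Random perturbations}\label{setup}
Fix $\alpha,\sigma\in(0,1)$, a map $f_0\in\cE^{1+\sigma}(M)$ and a function $\phi_0\in C^\alpha(M)$. Apply Lemma~\ref{isolated} at a fixed point of $f_0$, with
$$
P>d/\alpha .
$$
Abbreviate $G_{j,n}=G_{\gamma_j,n}$ and $\Phi_j=\Phi_{\gamma_j}$. Choose small coordinate balls $U_j'\Subset U_j$ about $q_j$, with the $U_j$ disjoint. By Lemma~\ref{isolated}, if they are small enough, there are a coordinate ball $V$ about $\tilde p$ and a bounded open neighborhood $\cN\subset\cE^{1+\sigma}(M)$ of $f_0$ such that for every $f\in\cN$:
\begin{itemize}
\item $\|Df\,v\|\ge\Lambda\|v\|$, with a fixed $\Lambda>1$;
\item $G_{j,n_0}(V)\subset U_j'$ for $1\le j\le P$;
\item all other sets $G_{j,n}(V)$, $0\le j\le P$, are disjoint from $U_1\cup\dots\cup U_P$.
\end{itemize}

Let $\chi$ be a random function supported in $U_j$ with $[\chi]_\alpha\le1$. We call it \emph{spread} if there is a constant $K$ such that, for all $\delta=2^{-k}$, $k\ge1$, and all $K\delta$-separated points $y_0,\dots,y_l\in U_j'$, the random vector
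$$
\big(\chi(y_i)-\chi(y_{i-1})\big)_{i=1}^l\in\R^l
$$
has a density bounded by $(K\delta^{-\alpha})^l$.

We obtain such functions from a random series, a familiar tool in the study of prevalent H\"older functions~\cite{CN}. Let $b\in C_c^\infty(\R^d)$ equal the first coordinate on $[-1,1]^d$. Let $\zeta\in C_c^\infty(U_j)$ equal $1$ on $U_j'$. With $\xi_{k,a}$ independent and uniform on $[0,1]$, put
\begin{equation}\label{series}
u_j(y)=\zeta(y)\sum_{k\ge1}\sum_{a\in\Z^d}\xi_{k,a}\,2^{-k(1+\alpha)}\,b(2^ky-a).
\end{equation}
We use independent coefficients for different $j$. The $C^{1+\alpha}$ norm of $u_j$ is bounded independently of the coefficients, because
$$
\sum_k2^{-k\alpha}\min(1,2^kt)\le Ct^\alpha .
$$

\begin{lemma}\label{spread}
Let $Z$ be a $C^\alpha$ vector field on $\overline{U_j}$ whose first component is at least $1/2$. For small $\eps>0$ the function $\chi_j=\log(1+\eps\,du_j(Z))$ is spread, and its $C^\alpha$ norm is $O(\eps)$.
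\end{lemma}

\begin{proof}
The norm bound is clear. Let $a_i\in\Z^d$ be a point nearest to $2^ky_i$. If $K$ is large, then $\xi_{k,a_i}$ affects $\chi_j(y_{i'})$ only for $i'=i$. Moreover $\partial\chi_j(y_i)/\partial\xi_{k,a_i}\ge\eps\delta^\alpha/4$. Condition on all coefficients except $\xi_{k,a_1},\dots,\xi_{k,a_l}$. Then $\chi_j(y_0)$ is fixed, and $\chi_j(y_1),\dots,\chi_j(y_l)$ are independent with densities at most $4\eps^{-1}\delta^{-\alpha}$. Passing to increments preserves volume in $\R^l$.
\end{proof}

\subsection{The percolation argument}
The next proposition is proved by a Peierls-type count. The key point is that, at a given scale, varying $f$ over all of $\cN$ contributes only a polynomial factor to the count.

\begin{proposition}\label{perc}
Let $\chi_1,\dots,\chi_P$ be independent spread functions supported in $U_1,\dots,U_P$. There is $\eta>0$ such that, almost surely, every pair $(f,\phi)$ with
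\begin{equation}\label{adm}
f\in\cN,\qquad\Big[\phi-\phi_0-\sum_j\chi_j\Big]_\alpha<\eta
\end{equation}
is $\alpha$-rough.
\end{proposition}

\begin{proof}
Let $N\ge n_0$ be an integer to be chosen, and put $\kappa=\Lambda^{-N}$ and $\eta=\kappa^\alpha$. Constants $C$ do not depend on $N$, on the scale, on $(f,\phi)$ or on the random outcome. Constants $C_N$ may depend on $N$.

Let $(f,\phi)$ satisfy~\eqref{adm}. By the choice of $V$ and $\cN$, on $V$ we have
\begin{equation}\label{dec}
\Phi_j=\chi_j\circ G_{j,n_0}+S_j+R_j,\qquad
S_j=\sum_{n=1}^N(\phi_0\circ G_{j,n}-\phi_0\circ G_{0,n}),
\end{equation}
where $[R_j]_\alpha\le C\eta$. Indeed, $R_j$ consists of the tail of the series for $\phi_0$ and the whole series for $\phi-\phi_0-\sum_i\chi_i$.

\emph{Step 1: chains.} Since $f^{n_0}\circ G_{j,n_0}=\pi$, there is a constant $L$ such that, for all $f\in\cN$ and $\delta>0$, the map $G_{j,n_0}$ sends $L\delta$-separated subsets of $V$ to $K\delta$-separated sets. Put $\delta=2^{-k}$ and $l=k^2$. A \emph{$k$-chain} is an $L\delta$-separated sequence $x_0,\dots,x_l\in V$ with $|x_i-x_{i-1}|=L\delta$. It is \emph{flat} for $(f,\phi)$ if
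$$
|\Phi_j(x_i)-\Phi_j(x_{i-1})|\le\eta\delta^\alpha,\qquad1\le i\le l,\quad1\le j\le P .
$$

\emph{Step 2: types.} Embed $M$ in a Euclidean space. The \emph{type} of a $k$-chain together with a map $f\in\cN$ consists of the following data:
\begin{itemize}
\item the cubes of a fixed grid of mesh $\kappa\delta$ which contain $x_0,\dots,x_l$;
\item $G_{j,n}(x_0)$ and $DG_{j,n}(x_0)$ for $0\le j\le P$ and $1\le n\le N$, rounded to precision $\delta^2$.
\end{itemize}
Given the cube of $x_{i-1}$, there are at most $C\kappa^{-d}$ choices for the cube of $x_i$. So the number of types is at most
$$
\delta^{-C_N}(C\kappa^{-d})^l .
$$
Choose a representative $((x_i'),f')$ of each type. This choice is not random.

The maps $G_{j,n}|_V$, $n\le N$, have derivatives bounded by $C$ and $C^{1+\sigma}$ norms bounded by $C_N$. Apply Taylor's formula at $x_0$ and at $x_0'$. For any $((x_i),f)$ and the representative of its type we get
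\begin{equation}\label{close}
|G_{j,n}(x_i)-G'_{j,n}(x_i')|\le C\delta^2+C\kappa\delta+C_N(lL\delta)^{1+\sigma}\le C\kappa\delta,
\end{equation}
once $k$ is large in terms of $N$. Here primes refer to $f'$.

\emph{Step 3: flat chains are unlikely.} Suppose that $(x_i)$ is flat for a pair $(f,\phi)$ which satisfies~\eqref{adm}. Put $y_{j,i}=G'_{j,n_0}(x_i')$. By~\eqref{dec} and~\eqref{close},
$$
\big|\chi_j(y_{j,i})-\chi_j(y_{j,i-1})+S_j'(x_i')-S_j'(x_{i-1}')\big|\le CN\eta\delta^\alpha
$$
for all $i$ and $j$. The points $y_{j,i}$ and the numbers $S_j'(x_i')$ depend only on the type. The $\chi_j$ are independent and spread, so for a given type this event has probability at most $(CN\eta)^{Pl}$. The probability that it occurs for some type is at most
$$
2^{C_Nk}\big(CN^P\kappa^{\alpha P-d}\big)^{k^2}.
$$
Since $\alpha P>d$ and $\kappa=\Lambda^{-N}$, we can fix $N$ so that the expression in parentheses is at most $1/2$. The probabilities are then summable in $k$. By the Borel--Cantelli lemma, almost surely there is $k_0$ such that, for $k\ge k_0$, no $k$-chain is flat for any pair satisfying~\eqref{adm}.

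\emph{Step 4: paths.} Let $\omega\colon[0,1]\to V$ have endpoints $x\ne x'$. Take the least $k\ge k_0$ with $Lk^22^{-k}<|x-x'|$. Put $x_0=x$, and let $x_i$ be the last point of $\omega$ in the closed ball of radius $L\delta$ about $x_{i-1}$. For $i\le l$ this ball does not contain $x'$. So $x_i$ lies on its boundary and the rest of the path lies outside it. Thus $x_0,\dots,x_l$ is a $k$-chain. It is not flat, and hence
$$
\operatorname{diam}\Phi(\omega)>\eta\,2^{-k\alpha}\ge c_\beta|x-x'|^\beta
$$
for every $\beta>\alpha$.
\end{proof}

\section{Proofs of the rigidity statements}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r\ge2$ let $\cU^r$ be the set of twisting, very non-algebraic maps. It is $C^1$-open and $C^r$-dense by Lemma~\ref{twist} and Theorem~\ref{grh}. The latter theorem makes $h$ a $C^1$ diffeomorphism, and Theorem~\ref{boot} then makes it $C^r$.

Now let $r=1+\alpha$ with $0<\alpha<1$. Let $\mathcal V\subset\cE^r(M_1)$ be the interior of the set of maps $f$ for which $(f,\log Jf)$ is $\alpha$-rough. Let $\cU^r$ be the set of twisting maps in $\mathcal V$. For $f_1\in\cU^r$, Lemma~\ref{match} and Theorem~\ref{boot} show that $h$ is a $C^r$ diffeomorphism. In view of Lemma~\ref{twist}, it remains to prove that $\mathcal V$ is dense.

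Given $f_0\in\cE^r(M_1)$, use Subsection~\ref{setup} with $\sigma=\alpha$ and $\phi_0=\log Jf_0$. Take the balls $U_j$ so small that two further conditions hold. First, $f_0(\overline{U_j})$ lies in a smooth chart in which the Riemannian volume is Lebesgue measure. Second, if $e_j=D_{q_j}f_0(\partial_1)$ is viewed as a constant vector in that chart, then $Z_j=(Df_0)^{-1}e_j$ has first component at least $1/2$ on $\overline{U_j}$. With $u_j$ as in~\eqref{series}, define
$$
f_*=f_0+\eps u_je_j\ \text{ on }U_j,\qquad f_*=f_0\ \text{ elsewhere}.
$$
Then $f_*$ is $O(\eps)$-close to $f_0$ in $C^r$, and it lies in $\cN$ for small $\eps$. Since $Df_*=Df_0\,(I+\eps Z_j\otimes du_j)$ on $U_j$, we have
$$
\log Jf_*=\phi_0+\sum_j\chi_j,\qquad\chi_j=\log(1+\eps\,du_j(Z_j)).
$$
By Lemma~\ref{spread}, Proposition~\ref{perc} applies. Fix an outcome for which its conclusion holds. The map $f\mapsto\log Jf$ is continuous from $\cE^{1+\alpha}(M_1)$ to $C^\alpha(M_1)$. So $(f,\log Jf)$ satisfies~\eqref{adm} for all $f$ near $f_*$. Hence $f_*\in\mathcal V$.
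\end{proof}

\begin{proof}[Proof of Corollary~\ref{corac}]
By uniqueness, $h$ matches the absolutely continuous invariant measures. So the Jacobian data agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pot}]
Put $\alpha=\min(s,1)$. Let $\cR_i$ be the interior of the set of $\phi\in C^s(M_i)$ for which $(f_i,\phi)$ is $\alpha$-rough. The two conclusions follow from Lemma~\ref{match} and Theorem~\ref{boot}. If $s<1$, density follows from Proposition~\ref{perc} with $f_0=f_i$ and Lemma~\ref{spread} with $Z=\partial_1$.

If $s\ge1$, then $\Phi_\gamma$ is $C^1$, and $d_{\tilde p}\Phi_\gamma$ depends continuously on $\phi\in C^1$. Use Lemma~\ref{isolated} with $P=d$. Adding to $\phi$ a smooth function supported near $q_j$ changes $d_{\tilde p}\Phi_{\gamma_j}$ by any prescribed small covector, and does not change the other covectors. So $d_{\tilde p}\Phi$ is invertible for an open and dense set of $\phi$, and this implies $1$-roughness.
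\end{proof}

\section{Examples}

\subsection{Losing almost a full derivative}
We start from de la Llave's skew product~\cite{dlL}, whose conjugacy is a translation by a Weierstrass function. We make the fiber map nonlinear and bend the high-frequency translations towards its weak direction. The conjugacy stays equally rough, while the conjugated map gains almost one derivative.

\begin{proof}[Proof of Theorem~\ref{loss}]
\emph{Step 1: the map $f_1$.} Take $B=\left(\begin{smallmatrix}a'&1\\1&b'\end{smallmatrix}\right)$ with integers $1\ll a'\ll b'$. Its eigenvalues $a\in(a'-1,a')$ and $b\in(b',b'+1)$ can be assumed to satisfy
$$
a>2^r,\qquad s_2:=\frac{\log((b-1)/a)}{\log(b+1)}>1-\frac\eps2 .
$$
Let $e_1,e_2$ be the corresponding unit eigenvectors and $(x,z)$ the coordinates along them. Choose $s\in(r-1+\eps/2,\,r-1+\eps)$ so that none of $s$, $c:=a^{1/s}$ and $ac$ is an integer. Then $2<c<a$. Fix $\lambda\in(c,a)$ with
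$$
s_1:=\log a/\log\lambda>r-1+\eps/2 .
$$
Thus $s_1>1$ and $s_1+s_2>r$.

Let $q$ be a smooth circle map of degree two with $1<q'\le c$ and $q(y)=cy$ near $0$. Let $\phi\in C^\infty(\T^2)$ satisfy $\phi(0)=0$ and $\|d\phi\|<1/2$. Define
$$
f_0(v)=Bv+\phi(v)e_2,\qquad f_1(v,y)=(f_0(v),q(y)).
$$
The map $f_1$ is expanding, and its eigenvalues at the origin are $a$, $c$ and $b+\phi_z(0)$. Choose $\phi_z(0)$ so that no product of a non-empty subset of them is an integer. Then $f_1$ is very non-algebraic.

\emph{Step 2: vector fields.} Define $X_k=e_1+w_ke_2$ on $\T^2$ by $w_0=0$ and $Df_0\,X_{k+1}=aX_k\circ f_0$, that is,
$$
w_{k+1}=\frac{a\,w_k\circ f_0-\phi_x}{b+\phi_z}.
$$
Since $\|Df_0\|\le b+1/2$, this recursion and induction on $j$ give
$$
\|w_{k+1}-w_k\|_{C^0}\le C\Big(\frac a{b-1}\Big)^k,\qquad\|w_k\|_{C^j}\le C_j(b+1)^{kj}.
$$
Let $\tau\ge0$ be a non-zero smooth function on the circle which vanishes near $0$. Put $\beta_n=a^{-n}\tau\circ q^n$. Let $T_{n,k}$ be the time-one map of the vector field $Y_{n,k}=\beta_n(y)X_k(v)$ on $\T^3$. We have $Df_1\,Y_{n+1,k+1}=Y_{n,k}\circ f_1$, so
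$$
T_{n,k}\circ f_1=f_1\circ T_{n+1,k+1}.
$$
Put $k_n=\lfloor n\log\lambda/\log(b+1)\rfloor$. For $k\le k_n+1$ we have $\|Y_{n,k}\|_{C^j}\le C_ja^{-n}\lambda^{nj}$. Define
$$
T_n=T_{n,k_n},\qquad T_n'=T_{n,k_{n-1}+1},
$$
$$
H_n=T_0\circ\dots\circ T_n,\qquad H_n'=T_1'\circ\dots\circ T_n',\qquad S_n=H_n'\circ H_n^{-1}.
$$
Then $H_{n-1}\circ f_1=f_1\circ H_n'$, and therefore
\begin{equation}\label{approx}
H_{n-1}\circ f_1\circ H_n^{-1}=f_1\circ S_n .
\end{equation}

\emph{Step 3: convergence.} Lift to $\R^3$ and conjugate by the dilation with factor $\lambda^n$. For $i\le n$ and $k\le k_i+1$, the derivatives of order $j\ge1$ of the rescaled field $Y_{i,k}$ are bounded by $C_j(\lambda/a)^i$. This is summable in $i$. Gronwall's inequality for the variational equations therefore bounds the derivatives of the rescaled compositions, uniformly in $n$. Undoing the dilation, we get
\begin{equation}\label{high}
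\|D^jH_n^{\pm1}\|+\|D^jH_n'\|+\|D^jS_n\|\le C_j\lambda^{n(j-1)},\qquad j\ge1 .
\end{equation}
In particular all these maps are uniformly Lipschitz. Hence
$$
\|H_n^{\pm1}-H_{n-1}^{\pm1}\|_{C^0}\le Ca^{-n}=C\lambda^{-ns_1}.
$$
Moreover $S_n=H'_{n-1}\circ T_n'\circ T_n^{-1}\circ H_{n-1}^{-1}$, and $k_{n-1}+1$ equals $k_n$ or $k_n+1$. So
$$
\|S_n-S_{n-1}\|_{C^0}\le C\|T_n'-T_n\|_{C^0}\le Ca^{-n}\Big(\frac a{b-1}\Big)^{k_n}\le C\lambda^{-n(s_1+s_2)} .
$$
Interpolate these bounds with~\eqref{high} for large $j$. We find that $H_n^{\pm1}$ converge in $C^t$ for all $t<s_1$, and that $S_n$ converges in $C^t$ for all $t<s_1+s_2$. Thus $h=\lim H_n$ is a $C^1$ diffeomorphism. By~\eqref{approx}, the map $f_2=h\circ f_1\circ h^{-1}$ is $C^r$. It is expanding because it is $C^1$ conjugate to $f_1$.

\emph{Step 4: the conjugacy is rough.} The lift of $h$ preserves $y$ and adds $\beta(y)=\sum_n\beta_n(y)$ to $x$. Near $0$ we have $\beta(y/c)=\beta(y)/a$. There are points $y_0>0$ arbitrarily near $0$ with $\beta(y_0)>0$. Along the sequence $y=c^{-n}y_0$ the function $\beta$ is then a positive multiple of $y^s$. Since $s\notin\Z$, Taylor's formula shows that $\beta$ is not $C^t$ for any $t>s$. So $h$ is not $C^{r-1+\eps}$.

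If $h'$ is any other $C^1$ conjugacy, then $h^{-1}\circ h'$ is a $C^1$ diffeomorphism commuting with $f_1$. It is $C^\infty$ by Theorem~\ref{grh}. So $h'$ is not $C^{r-1+\eps}$ either.
\end{proof}

\subsection{Smooth maps which are flexible below \texorpdfstring{$C^2$}{C2}}
We change the derivative at a fixed point and then restore the Jacobian data. The second step solves a prescribed Jacobian equation by elliptic theory, in the spirit of~\cite{DM}.

\begin{proof}[Proof of Theorem~\ref{flex}]
Normalize the volume to be $1$, put $\phi=\log Jf$, and write $\|\cdot\|_t$ for the $C^t$ norm. Fix $\theta\in(\alpha,1)$ with $K^\theta<\Lambda$.

By structural stability, each $f'$ in a $C^1$ neighborhood $\cN$ of $f$ has a conjugacy $h'$ with $h'\circ f'=f\circ h'$ and $d_{C^0}(h',id)\le Cd_{C^0}(f,f')$. It depends continuously on $f'$ in $C^0$. Moreover $h'$ is uniformly $\theta$-H\"older if $\cN$ is small. Indeed, if the $f'$-orbits of $x$ and $y$ stay close for $n$ steps, then so do the $f$-orbits of $h'(x)$ and $h'(y)$, and so $d(h'(x),h'(y))\le C\Lambda^{-n}$.

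\emph{Step 1: a linear estimate.} Let $\cD=\nabla\Delta^{-1}$, so that $\dv\cD R=R-\int R$. This operator is bounded on $C^0$ and from $C^t$ to $C^{1+t}$ for $0<t<1$. We claim that for each $\eps'>0$ there is $N$ such that, after shrinking $\cN$,
\begin{equation}\label{mix}
\|\cD(E\circ(f')^N)\|_0\le\eps'\|E\|_0,\qquad f'\in\cN,\ E\in C^0(M).
\end{equation}
The components of $\cD R(x)$ are integrals of $R$ against derivatives $w$ of the Green function. These have zero mean and form a compact subset of $L^1$. Let $\cL_{f'}$ be the transfer operator with respect to volume. It has norm one on $L^1$, and $\int w\cdot E\circ(f')^N=\int E\,\cL_{f'}^Nw$. So it suffices to make $\|\cL_{f'}^Nw\|_{L^1}$ small for finitely many smooth functions $w$ of zero mean. For these, $\cL_f^Nw\to0$ as $N\to\infty$~\cite{VO}, and for fixed $N$ we have $\cL_{f'}^Nw\to\cL_f^Nw$ as $f'\to f$ in $C^1$. This proves the claim.

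\emph{Step 2: the family of maps.} We will choose, in this order, a small $\eps>0$, then $N$ and $\cN$, then a matrix $A$, and finally a small $s>0$.

Take a volume-preserving chart centered at a fixed point $p$. As $d\ge2$, there is $A\in SL(d,\R)$ arbitrarily close to $I$ such that $\operatorname{tr}(D_pf\cdot A)$ differs from the trace of $Df$ at each of the finitely many fixed points. Let $k_1$ be a smooth volume-preserving diffeomorphism of $\R^d$ which is $C^1$-close to the identity, is supported in the ball of radius $2$ and equals $A$ on the unit ball. One obtains it by cutting off a primitive of the divergence-free linear field $\log A$. Put $k_s(x)=sk_1(x/s)$.

Consider the convex, $C^1$-compact set of vector fields
$$
\cX=\{X:\ \|X\|_0\le\eps s,\ \ \|X\|_1\le s^{2/3},\ \ \|X\|_{1+\alpha}\le1\}.
$$
For $X\in\cX$ put $e_X(x)=\exp_xX(x)$ and $f_X=f\circ k_s\circ e_X$. If $A$ is close to $I$ and $s$ is small, then $f_X\in\cN$. Let $h_X$ be its conjugacy to $f$.

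Write $\log Je_X=\dv X+Q(X)$. Here $Q(X)$ is a smooth function of the $1$-jet of $X$ which vanishes to second order at zero. Hence $\|Q(X)\|_0\le Cs^{4/3}$ and $\|Q(X)\|_\alpha\le Cs^{2/3}$. Define
$$
E_X=\phi\circ h_X-\phi\circ k_s\circ e_X,\qquad R_X=E_X\circ f_X^N-Q(X).
$$
We have $\|E_X\|_0\le C_1s$ and $\|E_X\|_\theta\le C_1$, where $C_1$ is independent of $\eps$, $N$, $A$ and $s$. Choose $N$ and $\cN$ so that~\eqref{mix} holds with $\eps'=\eps/(2C_1)$.

\emph{Step 3: a fixed point.} By interpolation, $\|R_X\|_\alpha\le C_N(s^{1-\alpha/\theta}+s^{2/3})$. Also $\|R_X\|_0\le Cs$, so $\|R_X\|_{\alpha/4}\le Cs^{3/4}$ for small $s$. Hence, for small $s$,
$$
\|\cD R_X\|_0\le\tfrac12\eps s+Cs^{4/3}\le\eps s,\qquad\|\cD R_X\|_1\le Cs^{3/4}\le s^{2/3},\qquad\|\cD R_X\|_{1+\alpha}\le1 .
$$
So $X\mapsto\cD R_X$ maps $\cX$ to itself. It is continuous in $C^1$, because $R_X$ is continuous in $C^0$ and bounded in $C^\alpha$. Schauder's theorem gives $X\in\cX$ with $X=\cD R_X$. For this $X$,
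$$
\log Jf_X=\phi\circ k_s\circ e_X+\dv X+Q(X)=\phi\circ h_X+E_X\circ f_X^N-E_X-\int R_X .
$$
Both $-\log Jf_X$ and $-\phi\circ h_X$ have zero pressure for $f_X$, so $\int R_X=0$. Thus $f_X\in\cE^{1+\alpha}(M)$ has the same Jacobian data as $f$.

Finally, $d(f_X(p),p)\le C\eps s$, so $f_X$ has a fixed point $p_X$ within $C\eps s$ of $p$, where $C$ depends only on $f$ and the chart. If $\eps$ was chosen small, then $e_X(p_X)$ lies in the ball on which $k_s=A$. Hence $D_{p_X}f_X\to D_pf\cdot A$ as $s\to0$. For small $s$ its trace does not occur at any fixed point of $f$, so $f_X$ is not $C^1$ conjugate to $f$.
\end{proof}

\begin{thebibliography}{GRH3}

\bibitem[AV]{AV} A. Avila, M. Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. 64 (2007), 311--376.

\bibitem[BV]{BV} C. Bonatti, M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004), 1295--1330.

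\bibitem[CN]{CN} M. Clausel, S. Nicolay, \emph{Some prevalent results about strongly monoH\"older functions}, Nonlinearity 23 (2010), 2101--2116.

\bibitem[DM]{DM} B. Dacorogna, J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 1--26.

\bibitem[DJ]{DJ} J.-P. Dufour, P. Jean, \emph{Rigidity of webs and families of hypersurfaces}, in Singularities and Dynamical Systems, North-Holland Math. Stud. 103, 1985.

\bibitem[GRH1]{GRH1} A. Gogolev, F. Rodriguez Hertz, \emph{Smooth rigidity for very non-algebraic expanding maps}, J. Eur. Math. Soc. 25 (2023), 3289--3323.

\bibitem[GRH2]{GRH2} A. Gogolev, F. Rodriguez Hertz, \emph{Smooth rigidity for very non-algebraic Anosov diffeomorphisms of codimension one}, arXiv:2105.10539.

\bibitem[GRH3]{GRH3} A. Gogolev, F. Rodriguez Hertz, \emph{Symplecto-rigidity and bootstrap for Anosov symplectomorphisms and contact Anosov flows}, arXiv:2609.10769.

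\bibitem[Gr]{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS]{KS} B. Kalinin, V. Sadovskaya, \emph{Periodic data rigidity for cocycles and hyperbolic automorphisms}, arXiv:2604.13401.

\bibitem[KSW]{KSW} B. Kalinin, V. Sadovskaya, Z. J. Wang, \emph{Smooth local rigidity for hyperbolic toral automorphisms}, arXiv:2111.01309.

\bibitem[KK]{KK} A. Katok, A. Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996), 191--210.

\bibitem[KR]{KR} M. Kvalheim, S. Revzen, \emph{Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits}, arXiv:1911.11996.

\bibitem[dlL]{dlL} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.

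\bibitem[MRP]{MRP} J. Marshall Reber, S. Pavez-Molina, \emph{Local smooth rigidity of Anosov diffeomorphisms in $\T^3$}, arXiv:2603.29155.

\bibitem[Sh]{Sh} M. Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. 91 (1969), 175--199.

\bibitem[SS]{SS} M. Shub, D. Sullivan, \emph{Expanding endomorphisms of the circle revisited}, Ergodic Theory Dynam. Systems 5 (1985), 285--289.

\bibitem[VO]{VO} M. Viana, K. Oliveira, \emph{Foundations of ergodic theory}, Cambridge University Press, 2016, Chapters 11 and 12.

\bibitem[W]{W} Z. J. Wang, \emph{Global periodic-data rigidity for irreducible toral automorphisms}, arXiv:2606.29603.

\end{thebibliography}

\end{document}
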